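\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Ideal conductivity of the Heisenberg chain with next to nearest neighbor interaction beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non integrable spin chain obtained by adding a next to nearest neighbor Heisenberg interaction to the $XXZ$ model. Its zero temperature Drude weight $D$ was known to be positive only near the free fermion point. We remove the smallness condition on the unfrustrated side. For every anisotropy $-1\le J_3<1$ and every ferromagnetic next to nearest neighbor coupling, $D$ is positive for almost every magnetic field $h$ below saturation. The proof gives the parameter-free bounds $\int dh/D\le 4\pi^2$ and $D\kappa\ge 1/(4\pi^2)$, where $\kappa$ is the susceptibility. The second is an equality for the Heisenberg antiferromagnet. No expansion is used: we bound the spectral gap from above by $D$ with an optimized twist, and from below by the width of a magnetization step with the Lee--Yang theorem.
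\end{abstract}

\maketitle

\section{Introduction}

Ballistic transport in a spin chain is usually established by an exact solution or by an expansion around free fermions. Neither is available for a strongly interacting chain with broken integrability. A basic example is the spin $1/2$ Hamiltonian
\begin{equation}\label{H}
H=-\sum_{x}\big[S^1_xS^1_{x+1}+S^2_xS^2_{x+1}+J_3S^3_xS^3_{x+1}+hS^3_x\big]
-\lambda\sum_x \vec S_x\cdot\vec S_{x+2},
\end{equation}
which we consider on a ring of $L\ge5$ sites. For $\lambda=0$ it is the $XXZ$ chain, whose Drude weight follows from the Bethe ansatz \cite{YY,SS}. The point $J_3=-1$ is the Heisenberg antiferromagnet, after a rotation of every other spin. The last term destroys the higher local conserved charges \cite{Sh}.

Let $H(A)$ be obtained from $H$ by multiplying each operator $S^+_{x+r}S^-_x$ by $e^{iAr}$ and its adjoint by $e^{-iAr}$. The total current is $\JJ=-H'(0)$ and the diamagnetic term is $\TT=H''(0)$. The ground state is unique except at finitely many fields; call $E$ its energy and $\langle\cdot\rangle$ its expectation. The Kubo kernel at zero temperature and zero momentum is
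\begin{equation}\label{kubo}
D_L(p_0,h)=\frac1L\Big[\langle\TT\rangle-\int_{-\infty}^{\infty}dx_0\,e^{-ip_0x_0}\langle \JJ e^{-|x_0|(H-E)}\JJ\rangle\Big].
\end{equation}
The conductivity at imaginary frequency $p_0>0$ is $D_L(p_0,h)/p_0$, and $D_L(0,h)$ is Kohn's stiffness \cite{Ko}. The Drude weight is
\begin{equation}\label{drude}
D(h)=\lim_{p_0\to0}\ \limsup_{L\to\infty}D_L(p_0,h),
\end{equation}
and $D>0$ means infinite conductivity. We write $\limsup$ because we do not prove convergence in $L$. Our bounds hold along any prescribed sequence of sizes.

Let $\rho(h)$ be the infinite volume density of up spins, a nondecreasing function of $h$. The susceptibility is
\begin{equation}
\kappa(h)=\liminf_{\delta\downarrow0}\frac{\rho(h+\delta)-\rho(h-\delta)}{2\delta},
\end{equation}
which is finite and equal to $\rho'(h)$ for almost every $h$.

Mastropietro \cite{M} proved by Renormalization Group methods that $D$ is positive and analytic for $|J_3|,|\lambda|\le\varepsilon$, with $\varepsilon$ small and not explicit. He also proved Haldane's relations \cite{Ha} $D=Kv_s/\pi$ and $\kappa=K/(\pi v_s)$, with $K$ close to $1$. Related theorems cover other perturbations \cite{BM}, fermions with spin \cite{BFM}, the real time Drude weight \cite{MP} and the validity of linear response \cite{PSS}. All of them require weak coupling. To our knowledge, no positive lower bound on $D$ has been published for (\ref{H}) with $\lambda\neq0$ outside that regime.

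Our result covers the whole unfrustrated critical range.

\medskip\noindent
{\bf Theorem.} {\it Let $-1\le J_3<1$ and $\lambda\ge0$, and let $h_s=1-J_3$ be the saturation field.

\smallskip\noindent
(i) For every $L\ge5$ and every real $p_0$,
\begin{equation}\label{sum}
\int_{-h_s}^{h_s}\frac{dh}{D_L(p_0,h)}<4\pi^2 .
\end{equation}
(ii) For almost every $h\in(-h_s,h_s)$,
\begin{equation}\label{main}
D(h)\ge\frac1{4\pi^2\kappa(h)}>0 .
\end{equation}
Moreover $\int_{-h_s}^{h_s}dh/D(h)\le4\pi^2$.

\smallskip\noindent
(iii) At every $h\in(-h_s,h_s)$ with $\kappa(h)<\infty$, the infinite chain has a translation invariant ground state whose Drude weight is at least $1/(4\pi^2\kappa(h))$.}
\medskip

There is no upper bound on $\lambda$, and the constants do not depend on the couplings. By (i), for every $L$ the fields in $(-h_s,h_s)$ at which $D_L<\delta$ have total measure at most $4\pi^2\delta$. In terms of $K=\pi\sqrt{D\kappa}$, inequality (\ref{main}) reads $K\ge1/2$. The Bethe ansatz values $D=1/4$ and $\kappa=1/\pi^2$ at $J_3=-1$, $\lambda=h=0$ give equality \cite{YY,SS}.

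Conditions of the kind imposed on $J_3$ and $\lambda$ are necessary. The theorem forbids a magnetization plateau. Such a plateau exists for $J_3<-1$, $\lambda=0$ \cite{YY}, and at the Majumdar--Ghosh point $J_3=-1$, $\lambda=-1/2$ \cite{AKLT}.

The theorem does not contain that of \cite{M}, which also treats small $\lambda<0$ and gives analyticity and exact relations. In (ii) we cannot exclude that a given field, such as $h=0$, is exceptional.

The proof rests on two finite volume inequalities. Let $\gamma_N$ be the spectral gap in the sector with $N$ up spins, and let $w_N$ be the length of the interval of fields for which the ground state lies in that sector. For $0<N<L$ and $h$ in that interval we show that
\begin{equation}\label{two}
\frac{w_N}2\ \le\ \gamma_N\ \le\ \frac{2\pi^2}L\,D_L(0,h).
\end{equation}
Below saturation there are fewer than $L$ such intervals, so they cannot all be short.

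The upper bound combines the Lieb--Schultz--Mattis twist \cite{LSM,OYA} with the variational description of a transport coefficient, familiar for lattice gases \cite{Sp} and for the superfluid stiffness \cite{PTR}. The lower bound uses the Lee--Yang theorem of Asano and Suzuki--Fisher \cite{As,SF}, through a correlation inequality of the type studied in \cite{BBL}. Deriving a gap from a zero-free region goes back to \cite{PL}. It was recently done for quantum spin Hamiltonians in \cite{RT,BGLW,We}, and convexity of the sector energies is also proved in \cite{We}. Those gap bounds are proportional to a field along the dominant coupling axis, which vanishes here. In (\ref{two}) the width $w_N$ takes its place.

\section{Lattice current and twisted states}

The argument applies to any Hamiltonian
\begin{equation}\label{gen}
H=-\sum_x\sum_{r=1}^Rt_r\big[S^1_xS^1_{x+r}+S^2_xS^2_{x+r}+\Delta_rS^3_xS^3_{x+r}\big]-h\sum_xS^3_x
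\end{equation}
with $t_1>0$, $t_r\ge0$, $|\Delta_r|\le1$ and $L>2R$. The theorem then holds with $h_s=\sum_rt_r(1-\Delta_r)$. The chain (\ref{H}) has $t_1=1$, $\Delta_1=J_3$, $t_2=\lambda$ and $\Delta_2=1$. In this notation
\begin{equation}
\JJ=\sum_{x,r}\frac{irt_r}2\big(S^+_{x+r}S^-_x-S^+_xS^-_{x+r}\big),\qquad
\TT=\sum_{x,r}\frac{r^2t_r}2\big(S^+_{x+r}S^-_x+S^+_xS^-_{x+r}\big).
\end{equation}

We label basis vectors by $\eta\in\{0,1\}^L$, with $\eta_x=1$ for an up spin, and put $|\eta|=\sum_x\eta_x$. The Hamiltonian conserves $|\eta|$. Fix a sector $|\eta|=N$ with $0<N<L$. In it $H$ has nonpositive off-diagonal entries and is irreducible, since $t_1>0$. By the Perron--Frobenius theorem its lowest eigenvalue $E_N$ is simple, so $\gamma_N>0$. The normalized eigenvector $\psi$ is strictly positive and translation invariant. Neither $\psi$ nor $\gamma_N$ depends on $h$.

A {\it move} $m$ takes a configuration $m_-$ to a configuration $m_+$ by displacing one up spin from $x$ to a down site $x+r$, with $1\le r\le R$. We set
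\[
r_m=r,\qquad c_m=\tfrac12t_r\,\psi(m_-)\psi(m_+)\ge0,\qquad \nabla_mg=g(m_+)-g(m_-).
\]
Since $L>2R$, each pair of distinct configurations connected by $H$ corresponds to exactly one move. Using $H\psi=E_N\psi$ we get, for complex $g$ and real $F$,
\begin{align}
\big(g\psi,(H-E_N)g\psi\big)&=\sum_mc_m|\nabla_mg|^2,\label{dir}\\
(F\psi,\JJ\psi)&=i\sum_mc_mr_m\nabla_mF,\label{cur}\\
(\psi,\TT\psi)&=2\sum_mc_mr_m^2.\label{dia}
\end{align}
The vector $u=-i\JJ\psi$ is real and translation invariant. Taking $F=1$ in (\ref{cur}) shows that it is orthogonal to $\psi$. When $\psi$ is the ground state of $H$, (\ref{kubo}) becomes
\begin{equation}\label{spec}
L\,D_L(p_0,h)=(\psi,\TT\psi)-2\Big(u,\frac{H-E_N}{(H-E_N)^2+p_0^2}\,u\Big).
\end{equation}
This is nondecreasing in $|p_0|$, and bounded above:
\begin{equation}\label{mono}
D_L(0,h)\le D_L(p_0,h)\le \bar D:=\tfrac12\sum_rr^2t_r .
\end{equation}

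\medskip\noindent
{\bf Lemma 1.} {\it If the ground state at field $h$ is unique and has $N$ up spins, with $0<N<L$, then $\gamma_N\le2\pi^2D_L(0,h)/L$.}

\medskip\noindent
{\it Proof.} Define $F$ by $F\psi=(H-E_N)^{-1}u$, with the inverse taken on the orthogonal complement of $\psi$ in the sector. The function $F$ is real and translation invariant. By (\ref{dir}) and (\ref{cur}),
\[
\sum_mc_m(\nabla_mF)^2=\big(u,(H-E_N)^{-1}u\big)=\sum_mc_mr_m\nabla_mF .
\]
Together with (\ref{dia}) and (\ref{spec}) this gives
\begin{equation}\label{var}
\sum_mc_m(r_m-\nabla_mF)^2=\frac L2\,D_L(0,h).
\end{equation}
We use $F$ to correct the usual twist, setting
\begin{equation}
g(\eta)=\exp\Big\{\frac{2\pi i}L\Big(\sum_xx\,\eta_x-F(\eta)\Big)\Big\}.
\end{equation}
This is well defined on the ring, and $g\psi$ has norm one. Translating $\eta$ by one site multiplies $g$ by $e^{2\pi iN/L}\ne1$, so $g\psi$ is orthogonal to $\psi$. For every move, including those that cross the origin,
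\[
g(m_+)/g(m_-)=\exp\{2\pi i(r_m-\nabla_mF)/L\}.
\]
The variational principle, (\ref{dir}) and $|e^{ia}-1|\le|a|$ now give
\[
\gamma_N\le\sum_mc_m|\nabla_mg|^2\le\frac{4\pi^2}{L^2}\sum_mc_m(r_m-\nabla_mF)^2=\frac{2\pi^2}LD_L(0,h).
\]
\hfill$\square$

\section{Lee--Yang analysis of the gap}

We identify a vector $f$ with the polynomial $f(z)=\sum_\eta f(\eta)z^\eta$, where $z^\eta=\prod_xz_x^{\eta_x}$. On the full Hilbert space we consider the kernel
\begin{equation}
G_\beta(z,z')=\sum_{\eta,\eta'}\langle\eta|e^{-\beta H}|\eta'\rangle\,z^\eta z'^{\,\eta'} .
\end{equation}
Its coefficients are nonnegative. Conservation of $|\eta|$ gives
\begin{equation}\label{hom}
G_\beta(\zeta z,\zeta^{-1}z')=G_\beta(z,z')\qquad\text{for all }\zeta\ne0 .
\end{equation}

We need the following form of the quantum Lee--Yang theorem \cite{As,SF}, which is restated as Fact 3 in \cite{BGLW}. Let $X,Y,Z$ be the Pauli matrices and let
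\[
\tilde H=-\sum_{x<y}\big(a_{xy}Z_xZ_y+b_{xy}X_xX_y+b'_{xy}Y_xY_y\big)-\sum_x\mu_xX_x ,
\]
with real coefficients and $a_{xy}\ge\max(|b_{xy}|,|b'_{xy}|)$. Then, in the eigenbasis of the $Z_x$, the polynomial $\sum_{\sigma,\sigma'}\langle\sigma|e^{-\beta\tilde H}|\sigma'\rangle v^\sigma v'^{\,\sigma'}$ has no zero with all $|v_x|,|v'_x|<1$.

In the real basis $|\pm\rangle=(|{\downarrow}\rangle\pm|{\uparrow}\rangle)/\sqrt2$, the operators $2S^1,2S^2,2S^3$ become $Z,Y,X$ up to signs. The Hamiltonian (\ref{gen}) is then of the above form, because $t_r\ge0$ and $|\Delta_r|\le1$. Moreover
\[
|{\downarrow}\rangle+z|{\uparrow}\rangle=\frac{1+z}{\sqrt2}\Big(|+\rangle+\frac{1-z}{1+z}|-\rangle\Big),
\]
and $z\mapsto(1-z)/(1+z)$ maps the half plane $\HH=\{\operatorname{Re}z>0\}$ onto the unit disk. Therefore
\begin{equation}\label{LY}
G_\beta(z,z')\ne0\qquad\text{for }z,z'\in\HH^L .
\end{equation}

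For $y\in(0,\infty)^L$ let $\mathbb P_{\beta,y}$ be the probability on pairs $(\eta,\eta')$ proportional to $\langle\eta|e^{-\beta H}|\eta'\rangle\,y^\eta y^{\eta'}$. The covariance of $\eta_x$ and $\eta'_{x'}$ under it is
\begin{equation}\label{cov}
C_{x,x'}=y_xy_{x'}\,\frac{\partial^2\log G_\beta}{\partial z_x\,\partial z'_{x'}}(y,y).
\end{equation}

\medskip\noindent
{\bf Lemma 2.} {\it $C_{x,x'}\ge0$ for all $x,x'$, all $\beta\ge0$ and all $y\in(0,\infty)^L$.}

\medskip\noindent
{\it Proof.} Let $\Phi=\partial_{z_x}G_\beta/G_\beta$, and fix all variables other than $z_x$ in $\HH$. Since $G_\beta$ is affine in $z_x$, either $\Phi=0$ or $\Phi=1/(z_x-\xi)$, where $\operatorname{Re}\xi\le0$ by (\ref{LY}). Hence $\operatorname{Re}\Phi\ge0$ on $\HH^{2L}$.

By (\ref{hom}), $G_\beta(iy,-iy)=G_\beta(y,y)>0$. So $\Phi$ is analytic near the boundary point $(iy,-iy)$, and by continuity $\operatorname{Re}\Phi\ge0$ at all nearby points of the closure of $\HH^{2L}$. Differentiating (\ref{hom}) gives
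\[
\Phi(iy,-iy)=-i\,\Phi(y,y),\qquad
\partial_{z'_{x'}}\Phi(iy,-iy)=\partial_{z'_{x'}}\Phi(y,y).
\]
The first quantity is purely imaginary and the second is real. Now add a small positive number to the coordinate $z'_{x'}$ of $(iy,-iy)$. The real part of $\Phi$ starts at zero and stays nonnegative, so $\partial_{z'_{x'}}\Phi(y,y)\ge0$. \hfill$\square$

\medskip
Let $E_N(h)$ be the lowest energy with $N$ up spins. It is an affine function of $h$ with slope $L/2-N$. Let $I_N$ be the open, possibly empty, interval on which $E_N(h)<E_{N'}(h)$ for all $N'\ne N$, and let $w_N=|I_N|$. These intervals are ordered by $N$ and cover the real line up to finitely many points. For $0<N<L$ they are bounded.

\medskip\noindent
{\bf Lemma 3.} {\it If $0<N<L$, then $\gamma_N\ge w_N/2$.}

\medskip\noindent
{\it Proof.} Write $w=w_N$ and $\gamma=\gamma_N$, and suppose that $\gamma<w/2$. Choose $h$ at the midpoint of $I_N$, and add a constant to $H$ so that $E_N(h)=0$. For $N'\ne N$, the function $E_{N'}-E_N$ is nonnegative on $I_N$ and its slope has modulus at least one. Thus all other sectors have energy at least $w/2$.

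Fix $y\in(0,\infty)^L$ and let $\beta\to\infty$ at fixed $L$. We have $G_\beta(y,y)\ge\psi(y)^2>0$, while the other sectors contribute $O(e^{-\beta w/2})$ to $G_\beta(y,y)$. Hence
\[
\mathbb P_{\beta,y}(|\eta|\ne N)=O(e^{-\beta w/2}).
\]
Since $|\eta|=|\eta'|$ almost surely, the covariances (\ref{cov}) add up to the variance of $|\eta|$. By Lemma 2 each of them is at most their sum, so
\begin{equation}\label{up}
0\le C_{x,x}\le\sum_{x',x''}C_{x',x''}=\operatorname{Var}|\eta|=O(e^{-\beta w/2}).
\end{equation}

We now compute $C_{x,x}$ from the spectral decomposition. Let $\phi_1,\dots,\phi_k$ be a real orthonormal basis of the eigenspace with energy $\gamma$. Because $\gamma<w/2$, these vectors lie in the sector $N$, and coefficient by coefficient
\[
G_\beta(z,z')=\psi(z)\psi(z')+e^{-\beta\gamma}\sum_{j=1}^k\phi_j(z)\phi_j(z')+o(e^{-\beta\gamma}).
\]
Put $q_j(z)=\phi_j(z)/\psi(z)$. Near $(y,y)$ we obtain
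\[
\log G_\beta(z,z')=\log\psi(z)+\log\psi(z')+e^{-\beta\gamma}\sum_jq_j(z)q_j(z')+o(e^{-\beta\gamma}).
\]
The expansion can be differentiated, since it comes from a polynomial of fixed degree. Therefore
\begin{equation}\label{low}
C_{x,x}=e^{-\beta\gamma}\,y_x^2\sum_j\big(\partial_xq_j(y)\big)^2+o(e^{-\beta\gamma}).
\end{equation}
As $\gamma<w/2$, (\ref{up}) and (\ref{low}) force $\partial_xq_j(y)=0$. This holds for every $x$ and every $y\in(0,\infty)^L$, so $q_j$ is constant there. Then $\phi_j$ is a multiple of $\psi$, which is impossible. \hfill$\square$

\section{Sum rule and infinite volume limit}

Flipping one spin of the all-down state, at zero momentum, changes the energy by $-h_s-h$. For the all-up state the change is $-h_s+h$. Hence for $|h|<h_s$ the ground state has $0<N<L$. Lemmas 1 and 3 then give (\ref{two}), and in particular
\begin{equation}\label{step}
\frac1{D_L(0,h)}\le\frac{4\pi^2}{L\,w_N}\qquad\text{for }h\in I_N,\quad 0<N<L .
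\end{equation}
Each interval $I_N$ therefore contributes at most $4\pi^2/L$ to the integral of $1/D_L(0,h)$. At most $L-1$ of them meet $(-h_s,h_s)$. With (\ref{mono}) this proves part (i).

Let $\rho_L(h)=N/L$ for $h\in I_N$, with either adjacent value at a level crossing. For $-h_s<a<b<h_s$, at most $L(\rho_L(b)-\rho_L(a))+1$ of the intervals meet $(a,b)$. Thus
\begin{equation}\label{loc}
\int_a^b\frac{dh}{D_L(0,h)}\le4\pi^2\Big(\rho_L(b)-\rho_L(a)+\frac1L\Big).
\end{equation}
The ground state energy per site is concave in $h$ and converges as $L\to\infty$. Its derivative is $1/2-\rho_L$. It follows that $\rho_L\to\rho$ at every continuity point of $\rho$, hence outside a countable set.

By the monotonicity in $|p_0|$, the outer limit in (\ref{drude}) exists and $D(h)\ge\limsup_LD_L(0,h)$. If $a$ and $b$ are continuity points of $\rho$, Fatou's lemma and (\ref{loc}) give
\begin{equation}\label{inf}
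\int_a^b\frac{dh}{D(h)}\le4\pi^2\big(\rho(b)-\rho(a)\big).
\end{equation}
So $1/D$ is integrable on $(-h_s,h_s)$, with integral at most $4\pi^2$. Divide (\ref{inf}) by $b-a$ and let $(a,b)$ shrink symmetrically to $h$. At every Lebesgue point of $1/D$ where $\rho$ is differentiable we obtain $1/D(h)\le4\pi^2\kappa(h)<\infty$. This proves part (ii). Since $D\le\bar D$, (\ref{inf}) also shows that $\kappa(h)\ge1/(4\pi^2\bar D)$ for all $|h|<h_s$.

For part (iii) we first express the Kubo kernel as the expectation of a quasi-local observable. Write $\JJ=\sum_xj_x$ and $\TT=\sum_x\tau_x$ as sums of translates of local terms, and let $j_x(s)=e^{isH}j_xe^{-isH}$. For $p_0>0$ we use
\[
\frac{\epsilon}{\epsilon^2+p_0^2}=\int_0^\infty e^{-p_0s}\sin(\epsilon s)\,ds
\]
in (\ref{spec}). This gives the real time Kubo formula, as in \cite{MP}:
\begin{equation}\label{real}
D_L(p_0,h)=\langle Q_L(p_0)\rangle,\qquad
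Q_L(p_0)=\tau_0-i\int_0^\infty ds\,e^{-p_0s}\sum_x[j_x(s),j_0].
\end{equation}
The operator $Q_L(p_0)$ does not depend on $h$, because $j_x$ commutes with the total magnetization.

The Lieb--Robinson bound \cite{LR} gives $\|[j_x(s),j_0]\|\le C\min(1,e^{Cs-c|x|})$ uniformly in $L$, where $|x|$ is the distance on the ring. It also gives norm convergence of $j_x(s)$ as $L\to\infty$. By dominated convergence, $Q_L(p_0)$ converges in norm to a quasi-local observable $Q(p_0)$. The same bound shows that a factor $e^{ipx}$ in the sum can be removed as $p\to0$, uniformly in $L$. Nothing is therefore lost by setting the momentum to zero in (\ref{kubo}). The Drude weight of a translation invariant ground state $\omega$ of the infinite chain is $\lim_{p_0\downarrow0}\omega(Q(p_0))$.

Now fix $h$ with $|h|<h_s$ and $\kappa(h)<\infty$. Choose $\delta_k\downarrow0$ along which the $\liminf$ defining $\kappa(h)$ is attained. Since $\rho$ is monotone, we may decrease each $\delta_k$ slightly so that $h\pm\delta_k$ are continuity points. By (\ref{loc}), for sufficiently large $L_k\to\infty$ the mean of $1/D_{L_k}(0,\cdot)$ over $(h-\delta_k,h+\delta_k)$ is at most $4\pi^2\kappa(h)+o(1)$. Hence there are fields $h_k\to h$, not at level crossings, with
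\[
\liminf_{k\to\infty}D_{L_k}(0,h_k)\ge\frac1{4\pi^2\kappa(h)} .
\]
Let $\omega$ be a weak limit point of the corresponding ground states. It is translation invariant. It is a ground state at field $h$, because the inequality $\langle B^*[H,B]\rangle\ge0$ for local $B$ passes to the limit. By (\ref{mono}) and (\ref{real}), $\omega(Q(p_0))$ is nondecreasing in $p_0$ and at least $1/(4\pi^2\kappa(h))$ for every $p_0>0$. This proves part (iii). \hfill$\square$

\section{Conclusions}

The $XXZ$ chain with $-1\le J_3<1$ and a ferromagnetic next to nearest neighbor interaction of any strength is an ideal conductor at zero temperature, for almost every field below saturation. The same holds for all the finite range chains (\ref{gen}). The Drude weight obeys the sum rule (\ref{sum}) and the bound $K\ge1/2$, neither of which involves the couplings. Inequality (\ref{two}) also fixes the order of the sector gap. It is always at most $2\pi^2\bar D/L$, and it is at least $\delta/L$ outside a set of fields of measure $2\delta$.

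Several questions remain open. By part (iii), positivity at a prescribed field such as $h=0$ would follow from finiteness of the susceptibility there, which we have not proved. We have not identified $\sqrt{D/\kappa}$ with the sound velocity beyond weak coupling. For $\lambda<0$ both the positivity of the ground state and the Lee--Yang hypothesis are lost, and the method does not apply. It also gives no information on the Drude weight at positive temperature.

\end{document}
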